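\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\BW}{\operatorname{BW}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}

\title{Real structures on finite groups and the Brauer--Wall group}
\author{Claude}
\date{Autonomous unpublished manuscript}

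\begin{document}

\begin{abstract}
For every field of characteristic different from $2$, we find the classes of the Brauer--Wall group that come from a finite group with a subgroup of index two. This answers a question of Rumynin and Taylor. We also study which of their $24$ types of semilinear representation occur for finite groups over a given quadratic extension of number fields. For a cyclotomic extension, all $24$ occur if $-1$ is not a norm, and exactly $22$ occur otherwise.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a subgroup $H$ of index two. Complex representations in which $H$ acts linearly and $G\setminus H$ acts antilinearly were sorted by Dyson \cite{Dyson} into ten classes. These correspond to the ten $\mathbb{Z}/2$-graded real division algebras, eight of which form the Brauer--Wall group $\BW(\R)$.

Rumynin and Taylor \cite{RT} recently extended this theory from $\C/\R$ to any quadratic extension $L=K(\sqrt d)$ of a field $K$ of characteristic different from $2$. They call the pair $H\leq G$ a \emph{Real structure}. Its \emph{semilinear representations} are the modules for the skew group algebra $L_\star G$, in which $G$ acts on $L$ through $G/H\cong\Gal(L/K)$. By \cite[Thm.~A]{RT}, there are $24$ possible \emph{types} in place of Dyson's ten classes.

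That classification allows infinite groups, and finite groups are subject to further arithmetic restrictions. In \cite[Sec.~3.10]{RT}, Rumynin and Taylor ask which classes of $\BW(K)$ are realised by finite Real structures over $L/K$, and which of the $24$ types occur for them.

Both $KG$ and $L_\star G$ are graded by $G/H$, and we answer the first question for the graded central simple quotients of each. Following Wall \cite{Wall}, we write a class in $\BW(K)$ as a triple $(\epsilon,e,\beta)$, with parity $\epsilon\in\{0,1\}$, square class $e\in K^\times/K^{\times2}$, and Brauer class $\beta\in\Br(K)$. An extension of $K$ is \emph{cyclotomic} if it lies in $K(\zeta)$ for some root of unity $\zeta$. Let $S(K)\leq\Br(K)$ be the Schur subgroup, let $(d,e)$ denote the usual quaternion class, and put
\[
C(K)=\{e\in K^\times/K^{\times2}: K(\sqrt e)/K\text{ is cyclotomic}\},\qquad
S(L/K)=S(K)+\{(d,e):e\in C(K)\}.
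\]

\begin{theorem}\label{thm:BW}
Let $K$ be a field of characteristic different from $2$, and let $(\epsilon,e,\beta)\in\BW(K)$.
\begin{itemize}
\item[(a)] This class is represented by a graded quotient of $KG$, for some finite Real structure $H\leq G$, if and only if $e\in C(K)$ and $\beta\in S(K)$.
\item[(b)] Let $L=K(\sqrt d)$ be a quadratic extension. The class is represented by a graded quotient of $L_\star G$, for some finite Real structure $H\leq G$, if and only if $\epsilon=0$, $e=d$ in $K^\times/K^{\times2}$, and $\beta\in S(L/K)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:End}
A finite-dimensional central division $K$-algebra is the endomorphism algebra of a simple $L_\star G$-module, for some finite Real structure, if and only if its class lies in $S(L/K)$. If $L/K$ is cyclotomic, then $S(L/K)=S(K)$.
\end{corollary}

In general $S(L/K)$ is larger than $S(K)$; see Example \ref{ex:larger}.

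For the second question, say that a type \emph{occurs over} $L/K$ if it arises from a finite Real structure. Realisability when the extension is allowed to vary is considered in \cite[Sec.~3.6]{RT}; here the extension is fixed. The types are listed in Table \ref{tab:types}, and the numbering used is our own. We write $m_K(\chi)$ for the Schur index of $\chi$ over $K$.

\begin{theorem}\label{thm:types}
Let $L/K$ be a quadratic extension of number fields.
\begin{itemize}
\item[(a)] Suppose that $L/K$ is cyclotomic. If $-1$ is not a norm from $L$, then all $24$ types occur over $L/K$. If $-1$ is a norm, then exactly the $22$ types other than $9$ and $10$ occur.
\item[(b)] Suppose that $L/K$ is not cyclotomic, and that $m_L(\chi)=m_K(\chi)$ for every irreducible character $\chi$ of every finite group. Then exactly the five types $11$, $12$, $15$, $16$, $17$ occur.
\item[(c)] In all other cases, types $1$--$10$ do not occur, and types $11$--$24$ occur with the possible exception of $21$ and $23$.
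\end{itemize}
If $L$ is the compositum of $K$ with a Galois extension of $\Q$, then all of types $11$--$24$ occur.
\end{theorem}

In particular, over $\Q(\sqrt d)/\Q$ there are exactly $22$ types if $d$ is a sum of two rational squares, and $24$ otherwise. Case (b) does happen; see Example \ref{ex:five}. Theorem \ref{thm:BW} settles the first question completely. For the second, we do not have an explicit answer for types $21$ and $23$ in all of case (c), or for ground fields other than number fields. There, Propositions \ref{prop:main} and \ref{prop:table} give a necessary and sufficient condition in terms of Schur subgroups.

Our groups are built from cyclotomic crossed products, as in the classical theory of the Schur subgroup \cite{Yamada}. The arithmetic input is Wall's structure theory \cite{Wall} and theorems of Benard and Fields \cite{Benard71,Benard72,Fields}. The closest earlier work concerns Turull's Clifford theory with Schur indices \cite{Turull}, where Ladisch \cite{Ladisch} studied the subgroup of the Brauer--Clifford group arising from finite groups. For $K=\R$, the Brauer--Wall classes of finite graded groups are studied in \cite{IT}.

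Section \ref{sec:prelim} fixes notation and recalls the results we quote. In Section \ref{sec:initial} we find all graded simple quotients of group algebras and compute their types. Section \ref{sec:number} contains the constructions over number fields, and Section \ref{sec:proofs} assembles the proofs of the statements above.

\section{Preliminaries}\label{sec:prelim}

All fields have characteristic different from $2$, all algebras are finite-dimensional, and all groups carrying a Real structure are finite.

\subsection{Brauer Groups}\label{sec:brauer}
We refer to \cite{Pierce} for this material. Let $Z$ be a field. For $x,y\in Z^\times$, write $x\sim y$ if $xy$ is a square in $Z$, and put $Z_x=Z[t]/(t^2-x)$. Thus $Z_x$ is $Z\times Z$ if $x\sim1$, and is the field $Z(\sqrt x)$ otherwise.

We write $\Br(Z)$ additively. For $\beta\in\Br(Z)$, let $\ind\beta$ be its index and $\beta_Y$ its image over an extension field $Y$. Set
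\[
r_x(\beta)=\ind\beta\,/\ind\beta_{Z(\sqrt x)}\in\{1,2\}.
\]
If $A$ is central simple of degree $n$ and class $\beta$, then its simple module has dimension $n\ind\beta$. The centralizer in $A$ of a quadratic subfield $Y$ is central simple over $Y$, of degree $n/2$ and class $\beta_Y$.

Over a number field, the index of a class equals its order, and also equals the least common multiple of its local indices. The \emph{support} of a class is the set of places at which it is nontrivial. A class of order $2$ over a local field is split by a finite extension exactly when that extension has even degree.

\subsection{The Schur Subgroup}\label{sec:schur}
The subgroup $S(Z)\leq\Br(Z)$ consists of the classes of central simple $Z$-algebras spanned by a finite group of units. It is preserved by extension of scalars. The center of a simple quotient of a group algebra over $Z$ is a character field $Z(\chi)$, and so is cyclotomic over $Z$ (see \cite[Ch.~9]{Isaacs}). In characteristic $0$, the index of that quotient is $m_Z(\chi)$.

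We use the following two theorems, for which see also \cite{Yamada}.

\begin{theorem}[Benard, Fields \cite{Benard71,Fields}]\label{thm:BF}
The group $S(\Q)$ consists of all classes of order at most $2$ in $\Br(\Q)$.
\end{theorem}

\begin{theorem}[Benard \cite{Benard72}]\label{thm:Benard}
Let $Z$ be a finite abelian extension of $\Q$ and let $\beta\in S(Z)$. Then $\beta$ has the same local index at all places above a given place of $\Q$.
\end{theorem}

\subsection{Graded Algebras}\label{sec:wall}
Gradings are by $\mathbb{Z}/2$. An algebra $A=A_0\oplus A_1$ is \emph{graded central simple} over $Z$ if it has no proper nonzero graded ideal and its even central elements are the scalars. Suppose also that $A_1\neq0$. By \cite{Wall} (see also \cite[Ch.~IV, \S3 and Ch.~V, \S3]{Lam}), exactly one of the following holds.
\begin{itemize}
\item $A$ is \emph{even} ($\epsilon=0$). Then $A$ is central simple, and the grading automorphism is conjugation by an element $z\in A_0$ with $z^2=e\in Z^\times$. We have $A_0=C_A(z)$, with center $Z[z]\cong Z_e$. Put $\beta=[A]$.
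\item $A$ is \emph{odd} ($\epsilon=1$). Then $A_0$ is central simple, and $A=A_0\otimes_ZZ[z]$ for a central element $z\in A_1$ with $z^2=e\in Z^\times$. Put $\beta=[A_0]$.
\end{itemize}
The triple $(\epsilon,e,\beta)$ gives a bijection from $\BW(Z)$ to $\{0,1\}\times Z^\times/Z^{\times2}\times\Br(Z)$.

\subsection{Real Structures}

\subsubsection{Components}\label{sec:components}
Let $H\leq G$ be a Real structure, and grade $KG$ with even part $KH$. A \emph{component} of $KG$ is a quotient $B=KG/I$ by a maximal graded ideal. These ideals are the annihilators of the modules $U\oplus(U\otimes\mathrm{sgn})$, where $U$ is a simple $KG$-module and $\mathrm{sgn}$ is the sign character of $G/H$.

The even central elements of $B$ form a field $Z\supseteq K$, over which $B$ is graded central simple with $B_1\neq0$. We call $(Z;\epsilon,e,\beta)$ the \emph{invariants} of $B$.

Let $u$ denote $\sqrt d$ regarded as an element of $L_\star G=KG\oplus KGu$. It commutes with the even elements of $KG$ and anticommutes with the odd ones. Since $I$ is generated by the $G$-stable ideal $I_0=I\cap KH$, factoring out $I_0$ from
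\[
KH,\quad KG,\quad LH,\quad LG,\quad L_\star G
\]
gives the algebras
\begin{equation}\label{eq:five}
B_0,\quad B,\quad L\otimes_KB_0,\quad L\otimes_KB,\quad B^\star:=B\oplus Bu.
\end{equation}

Induction and restriction preserve the property of being annihilated by $I_0$. Every simple $LH$-module is annihilated by some $I_0$: it is a quotient of $L\otimes_KX$ for a simple $KH$-module $X$, and $X$ embeds in a simple $KG$-module. The same holds for a simple $L_\star G$-module $W$. Indeed, $W=U+uU$ for any simple $KG$-submodule $U$, and $uU\cong U\otimes\mathrm{sgn}$.

\subsubsection{Types}\label{sec:types}
Consider, in this order, the six inclusions
\begin{equation}\label{eq:six}
KG\subset LG,\quad KH\subset LH,\quad LH\subset L_\star G,\quad LH\subset LG,\quad KH\subset KG,\quad KG\subset L_\star G.
\end{equation}
Given one of them, let $X$ be a simple module for the smaller algebra, and let $U$ be a simple module for the larger algebra lying over $X$. The possible \emph{patterns} are
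\[
\begin{array}{cll}
1: & \Res U\cong X, & \Ind X\cong U\oplus U'\text{ with }U'\not\cong U;\\
2: & \Res U\cong X\oplus X'\text{ with }X'\not\cong X, & \Ind X\cong U;\\
\mathrm a: & \Res U\cong X, & \Ind X\cong U\oplus U;\\
\mathrm b: & \Res U\cong X\oplus X, & \Ind X\cong U.
\end{array}
\]
As in \cite{RT}, we use capital letters in the first three places. For the first two inclusions, A, B, C stand for b, $1$, a respectively. For the third they stand for a, $2$, b respectively.

The \emph{type} of a simple $LH$-module is the list of the six patterns for the modules linked to it by induction and restriction. By \ref{sec:components}, it can be computed in the algebras \eqref{eq:five}.

\section{Initial Results}\label{sec:initial}

In this section $K$ is any field of characteristic different from $2$.

\subsection{The Components of Group Algebras}

\begin{proposition}\label{prop:main}
Let $Z/K$ be a finite extension and let $(\epsilon,e,\beta)\in\BW(Z)$. There is a finite Real structure $H\leq G$ such that $KG$ has a component with invariants $(Z;\epsilon,e,\beta)$ if and only if $Z(\sqrt e)/K$ is cyclotomic and $\beta\in S(Z)$.
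\end{proposition}

\begin{proof}
Let $B$ be such a component. One of $B$, $B_0$ is central simple over $Z$ of class $\beta$. It is spanned by the image of $G$ or $H$, so $\beta\in S(Z)$. The other is a semisimple quotient of $KG$ or $KH$ with center $Z_e$. Hence $Z(\sqrt e)/K$ is cyclotomic, by \ref{sec:schur}.

Conversely, choose a root of unity $\zeta$ of even order with $Z(\sqrt e)\subseteq E:=K(\zeta)$, and let $\Gamma=\Gal(E/Z)$. Then
\[
\End_Z(E)=\bigoplus_{\sigma\in\Gamma}E\sigma
\]
is spanned over $K$ by the finite group $N=\langle\zeta\rangle\rtimes\Gamma$, and $-1\in N$. Conjugation by $\sqrt e\in E$ sends each $n\in N$ to $\pm n$. Let $D$ be a central simple $Z$-algebra of class $\beta$, spanned over $Z$ by a finite group $Q$. Then $A=\End_Z(E)\otimes_ZD$ is central simple over $Z$ of class $\beta$. It is spanned over $K$ by the finite group $P=\{n\otimes q:n\in N,\ q\in Q\}$, because the $K$-span of $N$ contains $Z$. The element $s=\sqrt e\otimes1$ satisfies
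\[
s^2=e\qquad\text{and}\qquad sgs^{-1}=\pm g\quad\text{for all }g\in P.
\]

Suppose first that $\epsilon=1$. Let $B=A\otimes_ZZ[z]$ with $z^2=e$, where $A$ is even and $z$ is odd. The odd element $t=s^{-1}\otimes z$ has square $1$ and normalizes $P$. So $G=P\cup Pt$ is a finite group that spans $B$ over $K$, and its even elements form the subgroup $H=P$ of index two.

Now suppose that $\epsilon=0$. Let $B=A\otimes_ZM_2(Z)$, graded by conjugation by $z=s\otimes\diag(1,-1)$. Note that $z^2=e$. Let $G$ consist of the elements $g\otimes m$, with $g\in P$ and $m$ a signed permutation matrix. This is a finite group of homogeneous elements that spans $B$ over $K$. It contains the odd element $1\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so its even elements form a subgroup $H$ of index two.

In both cases $B$ is graded central simple over $Z$ with triple $(\epsilon,e,\beta)$, and the natural map $KG\to B$ is a graded surjection.
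\end{proof}

\begin{lemma}\label{lem:quaternion}
If $x,y\in C(K)$, then $(x,y)\in S(K)$.
\end{lemma}

\begin{proof}
Take $E$ and $N$ as in the previous proof, with $Z=K$ and $\sqrt x,\sqrt y\in E$. Let $D$ be the quaternion algebra with anticommuting generators $i$, $j$ satisfying $i^2=x$ and $j^2=y$. In $\End_K(E)\otimes_KD$, the elements $(\sqrt x)^{-1}\otimes i$ and $(\sqrt y)^{-1}\otimes j$ are anticommuting involutions that normalize $N$. Together with $N$ they generate a finite group spanning the algebra.
\end{proof}

\begin{lemma}\label{lem:star}
Let $B$ be a component with invariants $(Z;\epsilon,e,\beta)$, and let $z$ be as in \ref{sec:wall}.
\begin{itemize}
\item[(a)] If $B$ is odd, then $B^\star$ is central simple over $Z$ of class $\beta':=\beta+(d,e)$. The centralizers of $u$ and $z$ in $B^\star$ are $L\otimes_KB_0$ and $B$ respectively.
\item[(b)] If $B$ is even, then $B^\star\cong B\otimes_ZZ_{de}$ as graded algebras, with $Z_{de}$ in even degree. The centralizer of $z$ in $B^\star$ is $L\otimes_KB_0$.
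\end{itemize}
\end{lemma}

\begin{proof}
If $B$ is odd, then $u$ and $z$ anticommute with each other and commute with $B_0$. So $B^\star$ is the tensor product of $B_0$ with the quaternion algebra that they generate, and (a) follows.

If $B$ is even, then $u$ and $z$ commute, and each induces the grading automorphism on $B$. So $w=uz$ is an even central element with $w^2=de$, and $B^\star=B\oplus Bw$. The centralizer of $z$ is $B_0\oplus B_0w=B_0\oplus B_0u$.
\end{proof}

\subsection{The Type of a Component}

\begin{lemma}\label{lem:patterns}
Let $A$ be a central simple algebra of class $\gamma$ over a field $Y$, and let $x\in Y^\times$.
\begin{itemize}
\item[($\uparrow$)] The inclusion $A\subset A\otimes_YY_x$ has pattern $1$ if $x$ is a square in $Y$. Otherwise it has pattern $\mathrm b$ if $r_x(\gamma)=1$, and pattern $\mathrm a$ if $r_x(\gamma)=2$.
\item[($\downarrow$)] Suppose that $z\in A$ satisfies $z^2=x$ and anticommutes with a unit of $A$. The inclusion $C_A(z)\subset A$ has pattern $2$ if $x$ is a square in $Y$. Otherwise it has pattern $\mathrm a$ if $r_x(\gamma)=1$, and pattern $\mathrm b$ if $r_x(\gamma)=2$.
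\end{itemize}
\end{lemma}

\begin{proof}
In both cases the larger algebra is free of rank two over the smaller, so induction doubles dimensions.

Let $x$ be a square. Then $A\otimes_YY_x=A\times A$, which gives pattern $1$. In the second case $Y[z]$ is spanned by two orthogonal idempotents $f,f'$, which are interchanged by the given unit, and $C_A(z)=fAf\times f'Af'$. The simple $A$-module $U$ restricts to $fU\oplus f'U$. The summands are non-isomorphic simple modules of equal dimension, which gives pattern $2$.

If $x$ is not a square, then all the algebras are simple. Let $m$ be the $Y$-dimension of the simple $A$-module. By \ref{sec:brauer}, the simple modules of $A\otimes_YY_x$ and $C_A(z)$ have $Y$-dimensions $2m/r_x(\gamma)$ and $m/r_x(\gamma)$. Comparing these with $m$ gives the patterns.
\end{proof}

The \emph{signature} of a component with invariants $(Z;\epsilon,e,\beta)$ is the string $r_d\,r_e\,r_*\,r$, where
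\[
r_d=r_d(\beta),\quad r_e=r_e(\beta),\quad
r_*=\begin{cases}r_{de}(\beta)&\text{if }\epsilon=0,\\ r_d(\beta')&\text{if }\epsilon=1,\end{cases}\quad
r=\frac{\ind\beta}{\ind\beta_{Z(\sqrt d,\sqrt e)}}.
\]
We call $d$ and $e$ \emph{independent} if $[Z(\sqrt d,\sqrt e):Z]=4$.

\begin{table}[ht]
\centering
\begin{tabular}{r|l|l|c|c}
No. & Type & Square classes in $Z$ & Signature if even & Signature if odd\\ \hline
1 & (B,B,B,1,1,2) & $d\sim1$, $e\sim1$ & -- & 1111\\
2 & (B,B,B,2,2,1) & & 1111 & --\\ \hline
3 & (B,B,B,b,b,a) & $d\sim1$, $e\not\sim1$ & 1222 & 1111\\
4 & (B,B,B,a,a,b) & & 1111 & 1212\\ \hline
5 & (A,B,A,2,a,1) & $d\not\sim1$, $e\sim d$ & 1111 & --\\
6 & (C,B,C,2,b,1) & & 2212 & --\\
7 & (B,A,A,1,b,a) & & -- & 1111\\
8 & (B,C,C,1,a,b) & & -- & 2222\\
9 & (B,A,C,1,b,b) & & -- & 1121\\
10 & (B,C,A,1,a,a) & & -- & 2212\\ \hline
11 & (A,A,A,1,1,2) & $d\not\sim1$, $e\sim1$ & -- & 1111\\
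12 & (A,A,B,2,2,b) & & 1111 & --\\
13 & (C,C,C,1,1,2) & & -- & 2122\\
14 & (C,C,B,2,2,a) & & 2122 & --\\ \hline
15 & (A,A,A,a,a,b) & $d$, $e$ independent & 1111 & 1212\\
16 & (A,A,A,b,b,a) & & 1222 & 1111\\
17 & (A,A,C,b,b,b) & & 1212 & 1121\\
18 & (A,C,A,b,a,a) & & 1122 & 2212\\
19 & (A,C,C,b,a,b) & & 1112 & 2222\\
20 & (C,A,A,a,b,a) & & 2222 & 1112\\
21 & (C,A,C,a,b,b) & & 2212 & 1122\\
22 & (C,C,A,a,a,a) & & 2122 & 2214\\
23 & (C,C,C,a,a,b) & & 2112 & 2224\\
24 & (C,C,C,b,b,a) & & 2224 & 2122
\end{tabular}
\medskip
\caption{The $24$ types in terms of the invariants of a component.}\label{tab:types}
\end{table}

That there are $24$ types is due to Rumynin and Taylor. What we need is their description by invariants.

\begin{proposition}\label{prop:table}
The parity, square classes and signature of a component appear in exactly one row of Table \ref{tab:types}. That row gives the type of every simple $LH$-module belonging to the component.
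\end{proposition}

\begin{proof}
By \ref{sec:wall} and Lemma \ref{lem:star}, each inclusion \eqref{eq:six} induces on the algebras \eqref{eq:five} a direct product of inclusions as in Lemma \ref{lem:patterns}, all with the same data. These data are as follows.
\[
\begin{array}{c|cccc|cccc}
&\multicolumn{4}{c|}{B\text{ even}}&\multicolumn{4}{c}{B\text{ odd}}\\
&\text{kind}&Y&x&r_x(\gamma)&\text{kind}&Y&x&r_x(\gamma)\\ \hline
KG\subset LG&\uparrow&Z&d&r_d&\uparrow&Z(\sqrt e)&d&r/r_e\\
KH\subset LH&\uparrow&Z(\sqrt e)&d&r/r_e&\uparrow&Z&d&r_d\\
LH\subset L_\star G&\downarrow&Z(\sqrt{de})&e&r/r_*&\downarrow&Z&d&r_*\\
LH\subset LG&\downarrow&Z(\sqrt d)&e&r/r_d&\uparrow&Z(\sqrt d)&e&r/r_d\\
KH\subset KG&\downarrow&Z&e&r_e&\uparrow&Z&e&r_e\\
KG\subset L_\star G&\uparrow&Z&de&r_*&\downarrow&Z&e&r_*r_e/r_d
\end{array}
\]
Here $\gamma=\beta_Y$, except in the third and sixth lines for odd $B$, where $\gamma=\beta'$. For the last entry, note that $\beta$ and $\beta'$ agree over both $Z(\sqrt d)$ and $Z(\sqrt e)$. Therefore $r_e(\beta')/r_d(\beta')=r_e/r_d$.

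Each of the six ratios is $1$ or $2$, and it is $1$ whenever $x$ is a square in $Y$. We solve these constraints in each case.
\begin{itemize}
\item If $d\sim1$, then $r_d=1$ and $r=r_e$. Also $r_*=r$ for even $B$, and $r_*=1$ for odd $B$.
\item If $e\sim d\not\sim1$, then $r=r_d=r_e$. Also $r_*=1$ for even $B$.
\item If $e\sim1$, then $r_e=1$ and $r=r_d=r_*$.
\item If $d,e$ are independent and $B$ is even, then either $r=2$ or the signature is $1111$ or $2224$.
\item If $d,e$ are independent and $B$ is odd, then either $r_d=r_e$ and $r\in\{r_d,2r_d\}$, or the signature is $1212$ or $2122$.
\end{itemize}
These are the signatures in Table \ref{tab:types}. For each of them, Lemma \ref{lem:patterns} and the display above give the six patterns.
\end{proof}

\begin{corollary}\label{cor:obstructions}
If $L/K$ is not cyclotomic, then types $1$--$10$ do not occur over $L/K$. If $-1$ is a norm from $L$, then types $9$ and $10$ do not occur.
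\end{corollary}

\begin{proof}
In types $1$--$10$ we have $\sqrt d\in Z(\sqrt e)$, and this field is cyclotomic over $K$ by Proposition \ref{prop:main}. In types $9$ and $10$ the component is odd and $e\sim d$, so $\beta'=\beta+(d,d)=\beta+(d,-1)$. If $-1$ is a norm, then $\beta'=\beta$ and $r_*=r_d$, which excludes both signatures.
\end{proof}

\section{Types over Number Fields}\label{sec:number}

From now on $K$ is a number field. By Propositions \ref{prop:main} and \ref{prop:table}, a type occurs once we exhibit suitable $Z$, $e$ and $\beta\in S(Z)$, and either parity may be chosen. Most of our classes will come from rational quaternion algebras.

\subsection{Choosing Primes}

\begin{definition}\label{defn:conditions}
Let $Z$ be a cyclotomic extension of $K$ in which $d$ is not a square, and let $p$ be an odd prime unramified in $Z(\sqrt d)$. Call a place $v$ of $Z$ above $p$ \emph{odd} if $[Z_v:\Q_p]$ is odd. We consider three conditions on $p$:
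\begin{equation}\tag{$\mathcal A$}\label{condA}
p\text{ splits completely in }Z(\sqrt d);
\end{equation}
\begin{equation}\tag{$\mathcal B$}\label{condB}
\text{some odd place above }p\text{ is inert in }Z(\sqrt d);
\end{equation}
\begin{equation}\tag{$\mathcal C$}\label{condC}
\text{there are odd places above }p\text{, and all of them are inert in }Z(\sqrt d).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:primes}
Infinitely many primes satisfy \eqref{condA}, and infinitely many satisfy \eqref{condB}. If some prime satisfies \eqref{condC}, then infinitely many do. This is the case if $Z(\sqrt d)=ZF$ for a Galois extension $F$ of $\Q$.
\end{lemma}

\begin{proof}
The first two sentences follow from Chebotarev's theorem. For \eqref{condB}, it provides infinitely many primes of $Z$ of degree one that are inert in $Z(\sqrt d)$. Condition \eqref{condC} depends only on the Frobenius class of $p$ in the normal closure of $Z(\sqrt d)$.

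Suppose that $Z(\sqrt d)=ZF$. Take an odd unramified $p$ lying below an inert prime of degree one. One completion of $F$ above $p$ is then the unramified quadratic extension of $\Q_p$. As $F/\Q$ is Galois, they all are. That extension does not embed in $Z_v$ for an odd place $v$, so $v$ is inert in $ZF$.
\end{proof}

Let $\Sigma$ be a set of two primes, each satisfying one of the conditions. Write $\beta_\Sigma\in\Br(Z)$ for the image of the rational quaternion algebra ramified exactly at $\Sigma$. By Theorem \ref{thm:BF}, $\beta_\Sigma\in S(Z)$. Its support is the nonempty set of odd places above $\Sigma$, so it has order $2$.

By an \emph{auxiliary prime} we mean a prime number $e$ that is unramified in $Z(\sqrt d)$. Then $d$ and $e$ are independent, and $Z(\sqrt e)/K$ is cyclotomic. By Dirichlet's theorem, we may prescribe $e$ in any invertible residue class to any modulus.

\begin{lemma}\label{lem:local}
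Keep the notation above.
\begin{itemize}
\item[(a)] Let $\beta\in\Br(Z)$ have order $2$. Then $r_x(\beta)=2$ if and only if $x$ is a nonsquare at every place in the support of $\beta$. Also $r=2$ if, at each such place, at least one of $d,e$ is a nonsquare.
\item[(b)] Let $v$ be an odd place above $p$, and let $e\neq p$ be an auxiliary prime. Then $e$ is a square in $Z_v$ if and only if it is a square modulo $p$. Moreover, $de$ is a square in $Z_v$ if and only if both or neither of $d$ and $e$ are.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \ref{sec:brauer}. In (b), the residue field at $v$ has odd degree over $\mathbb{F}_p$, which gives the first claim. Both $Z_v(\sqrt d)$ and $Z_v(\sqrt e)$ are unramified over $Z_v$, and $Z_v$ has only one unramified quadratic extension. This gives the second.
\end{proof}

\subsection{Types $11$--$24$}

\begin{lemma}\label{lem:always}
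Types $11$, $12$, $15$, $16$ and $17$ occur over $L/K$.
\end{lemma}

\begin{proof}
Take $Z=K$. With $e=1$ and $\beta=0$, the two parities give types $11$ and $12$.

Choose a pair $S$ of primes satisfying \eqref{condA}, a pair $T$ satisfying \eqref{condB}, and an auxiliary prime $e$ that is a nonresidue modulo all four. By Lemma \ref{lem:local}(b):
\begin{itemize}
\item[(i)] throughout the support of $\beta_S$, the element $d$ is a square, while $e$ and $de$ are not;
\item[(ii)] throughout the support of $\beta_T$, the element $e$ is a nonsquare, and $de$ is a square at one or more of its places.
\end{itemize}
The even components with $\beta=0$, $\beta_S$ and $\beta_S+\beta_T$ therefore have signatures $1111$, $1222$ and $1212$. These are types $15$, $16$ and $17$.
\end{proof}

\begin{lemma}\label{lem:drop}
Suppose that there are a cyclotomic extension $Z/K$ and a nonzero class $\gamma\in S(Z)$ that is split by $Z(\sqrt d)$. Then types $13$, $14$, $18$, $19$, $20$, $22$ and $24$ occur over $L/K$.
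\end{lemma}

\begin{proof}
The class $\gamma$ has order $2$, and $d$ is a nonsquare throughout its support. With $e=1$ and $\beta=\gamma$, the two parities give types $13$ and $14$.

Let $\Pi$ be the finite set of rational primes below the support of $\gamma$. Working over $Z$, choose pairs $S$ and $T$ as in the previous proof, disjoint from $\Pi$. Choose an auxiliary prime $e$ that is a nonresidue modulo the primes in $S\cup T$, and is congruent to $1$ modulo $8$ and modulo each prime in $\Pi$. Then (i) and (ii) hold. Since $e$ is also positive, it is a square throughout the support of $\gamma$, so $de$ is a nonsquare there.

The supports of $\gamma$, $\beta_S$ and $\beta_T$ are disjoint. By Lemma \ref{lem:local}(a), the even components with
\[
\beta=\gamma,\qquad\beta=\gamma+\beta_S,\qquad\beta=\gamma+\beta_S+\beta_T
\]
have signatures $2122$, $1122$ and $1112$. These are types $22$, $18$ and $19$.

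The odd component with $\beta=\gamma$ has $r_d=2$ and $r_e=1$, so it has type $24$. The odd component with $\beta=\gamma+\beta_S$ has $r_d=r_e=1$ and $r=2$. Here $\beta'$ has order at most $2$ and is not split by $Z(\sqrt d)$, over which it agrees with $\beta$. So $r_*=1$, and the type is $20$.
\end{proof}

\begin{lemma}\label{lem:all}
Suppose that some prime satisfies \eqref{condC} for $Z=K$. Then all of types $11$--$24$ occur over $L/K$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:primes} there are disjoint pairs $U$ and $W$ of primes satisfying \eqref{condC}. The class $\beta_U$ is split by $L$, so Lemmas \ref{lem:always} and \ref{lem:drop} leave only types $21$ and $23$.

Choose an auxiliary prime $e$ that is a nonzero residue modulo the primes in $U$ and a nonresidue modulo those in $W$. On the support of $\beta_U$, the only square among $d,e,de$ is $e$. On the support of $\beta_W$, the only square is $de$. So the even components with $\beta=\beta_W$ and $\beta=\beta_U+\beta_W$ have signatures $2212$ and $2112$, as required.
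\end{proof}

\subsection{Types $1$--$10$}

\begin{lemma}\label{lem:cyclotomic}
Suppose that $L/K$ is cyclotomic. Then some prime satisfies \eqref{condC} for $Z=K$, and types $1$--$8$ occur over $L/K$. If $-1$ is not a norm from $L$, then types $9$ and $10$ occur too.
\end{lemma}

\begin{proof}
If $L\subseteq K(\zeta)$, then Galois theory gives $L=KF$ with $F=L\cap\Q(\zeta)$. So infinitely many primes satisfy \eqref{condC}, by Lemma \ref{lem:primes}.

Take $Z=L$ and $\beta=0$. With $e=1$ we obtain types $1$ and $2$. With $e$ a prime number unramified in $L$ we obtain types $3$ and $4$.

For the remaining types take $Z=K$ and $e=d$, as we may because $L/K$ is cyclotomic. Put $\kappa=(d,d)=(d,-1)$, so that $\beta'=\beta+\kappa$. The class $\kappa$ is split by $L$, and it lies in $S(K)$ by Lemma \ref{lem:quaternion}. Choose a pair $S$ satisfying \eqref{condA}. Choose a pair $U$ satisfying \eqref{condC} with $\beta_U\neq\kappa$; this is possible since different pairs give different classes.

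The even components with $\beta=0$ and $\beta=\beta_U$ have types $5$ and $6$. Now consider odd components. For $\beta=\beta_S$, both $\beta$ and $\beta'$ have order $2$ and neither is split by $L$, which gives type $7$. For $\beta=\beta_U$, both are nonzero and split by $L$, which gives type $8$. If $-1$ is not a norm, then $\kappa\neq0$. In that case $\beta=0$ gives $(r_d,r_*)=(1,2)$, and $\beta=\kappa$ gives $(r_d,r_*)=(2,1)$. These are types $9$ and $10$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:BW}]
Part (a) is the case $Z=K$ of Proposition \ref{prop:main}.

For (b), the grading automorphism of $L_\star G$ is conjugation by $u$, so every ideal is graded. The graded central simple quotients of $L_\star G$ over $K$ are therefore its simple quotients with center $K$. Each is even with square class $d$, since $u^2=d$. It remains to find their Brauer classes.

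By \ref{sec:components}, each such quotient is a quotient of $B^\star$ for some component $B$, with invariants $(Z;\epsilon,e,\beta)$ say. Its center contains $Z$, so $Z=K$. Hence $e\in C(K)$ and $\beta\in S(K)$. If $B$ is odd, then by Lemma \ref{lem:star} the quotient is $B^\star$ itself, of class $\beta+(d,e)$. If $B$ is even, then it is a factor of $B\otimes_KK_{de}$ with center $K$, and so has class $\beta$. Either way the class lies in $S(L/K)$.

Conversely, given $e\in C(K)$ and $\beta\in S(K)$, Proposition \ref{prop:main} provides a component $B$ with invariants $(K;1,e,\beta)$. Then $B^\star$ represents $(0,d,\beta+(d,e))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:End}]
Let $W$ be a simple $L_\star G$-module, and let $A$ be the simple quotient that acts faithfully on it. The endomorphism algebra of $W$ has the same center as $A$ and the opposite Brauer class. Since $e\mapsto(d,e)$ is a homomorphism, $S(L/K)$ is a subgroup of $\Br(K)$. So the first assertion follows from Theorem \ref{thm:BW}(b). The second follows from Lemma \ref{lem:quaternion}.
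\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
Part (a) follows from Lemmas \ref{lem:cyclotomic} and \ref{lem:all} and Corollary \ref{cor:obstructions}. The final sentence follows from Lemmas \ref{lem:primes} and \ref{lem:all}.

Now suppose that $L/K$ is not cyclotomic. Corollary \ref{cor:obstructions} excludes types $1$--$10$, and Lemma \ref{lem:always} provides types $11$, $12$, $15$, $16$ and $17$. Each of the other nine types has C in the first or second place. By Lemma \ref{lem:patterns}, this means that the index of a simple quotient of $KG$ or $KH$ is halved on extending scalars to $L$. That is, $m_L(\chi)<m_K(\chi)$ for an irreducible character $\chi$ of $G$ or $H$. This proves (b).

In case (c) there is a character $\chi$ with $m_K(\chi)=2m$, where $m=m_L(\chi)$. Let $Z=K(\chi)$, and let $\beta\in S(Z)$ be the class attached to $\chi$. Then $\beta$ has order $2m$, and its image over $Z(\sqrt d)$ has order $m$. So $\gamma=m\beta$ is a nonzero element of $S(Z)$ split by $Z(\sqrt d)$, and Lemma \ref{lem:drop} gives the remaining assertion.
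\end{proof}

We close with the two examples promised in the introduction.

\begin{example}\label{ex:larger}
Let $K=\Q(i)$ and $d=1+2i$. Since $13\in C(K)$, the class $(d,13)$ lies in $S(L/K)$. Modulo the two primes of $K$ above $13$, the element $d$ reduces to $11$ and to $4$. The first is a nonresidue modulo $13$ and the second is a residue, so the local indices of $(d,13)$ at these primes are $2$ and $1$. By Theorem \ref{thm:Benard}, $(d,13)\notin S(K)$. This quaternion algebra is thus the endomorphism algebra of an irreducible semilinear representation of a finite group, but of no irreducible $K$-linear one.
\end{example}

\begin{example}\label{ex:five}
Let $K$ be the cyclic cubic field of conductor $163$, which has class number $4$ \cite{Shanks}. A Galois-invariant ideal class has trivial cube, by taking norms, and so is trivial. Hence the class group is a Klein four-group, and $\Gal(K/\Q)$ permutes its nontrivial elements transitively. Let $L$ be the unramified quadratic extension of $K$ corresponding to a subgroup $J$ of order $2$. As $J$ is not Galois-stable, $L/\Q$ is not Galois, so $L/K$ is not cyclotomic.

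Every Galois orbit of ideal classes meets $J$, and the infinite places split in $L$. So above each place of $\Q$ there is a place of $K$ at which $d$ is a square. The same then holds in the abelian field $Z=K(\chi)$, for any irreducible character $\chi$ of a finite group. By Theorem \ref{thm:Benard}, every local index of $\chi$ over $Z$ is also a local index over $Z(\sqrt d)$. Hence $m_L(\chi)=m_K(\chi)$, and exactly five types occur over $L/K$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Benard71} M. Benard, \emph{Quaternion constituents of group algebras}, Proc. Amer. Math. Soc. \textbf{30} (1971), 217--219.

\bibitem{Benard72} M. Benard, \emph{The Schur subgroup I}, J. Algebra \textbf{22} (1972), 374--377.

\bibitem{Dyson} F. J. Dyson, \emph{The threefold way. Algebraic structure of symmetry groups and ensembles in quantum mechanics}, J. Math. Phys. \textbf{3} (1962), 1199--1215.

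\bibitem{Fields} K. L. Fields, \emph{On the Brauer--Speiser theorem}, Bull. Amer. Math. Soc. \textbf{77} (1971), 223.

\bibitem{IT} T. Ichikawa and Y. Tachikawa, \emph{The super Frobenius--Schur indicator and finite group gauge theories on pin$^-$ surfaces}, arXiv:2002.10642.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{Ladisch} F. Ladisch, \emph{The Schur--Clifford subgroup of the Brauer--Clifford group}, arXiv:1409.3210.

\bibitem{Lam} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem{Pierce} R. S. Pierce, \emph{Associative Algebras}, Grad. Texts in Math. 88, Springer, 1982.

\bibitem{RT} D. Rumynin and J. Taylor, \emph{Dyson's Tenfold Way, Revisited}, arXiv:2611.24427.

\bibitem{Shanks} D. Shanks, \emph{The simplest cubic fields}, Math. Comp. \textbf{28} (1974), 1137--1152.

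\bibitem{Turull} A. Turull, \emph{Clifford theory with Schur indices}, J. Algebra \textbf{170} (1994), 661--677.

\bibitem{Wall} C. T. C. Wall, \emph{Graded Brauer groups}, J. Reine Angew. Math. \textbf{213} (1964), 187--199.

\bibitem{Yamada} T. Yamada, \emph{The Schur Subgroup of the Brauer Group}, Lecture Notes in Math. 397, Springer, 1974.

\end{thebibliography}

\end{document}
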